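\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\forces}{\Vdash}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\lh}{{\rm lh}}
\newcommand{\rest}{{\restriction}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\fil}{{\rm fil}}
\newcommand{\st}{{\bf st}}
\newcommand{\vare}{\varepsilon}
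\newcommand{\bqz}{{{\mathbb Q}^0_\lambda}}

\begin{document}

\title{Reasonable ultrafilters from a short iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ros{\l}anowski and Shelah proved that, consistently, an inaccessible
cardinal $\lambda$ carries a very reasonable ultrafilter with a strongly
reasonable generating system of size $\lambda^+$, while
$2^\lambda=\lambda^{++}$. We give a short self-contained proof. The system
is built along a $({<}\lambda)$--support iteration of length $\lambda^+$, so
no ultrafilter has to be preserved and no diamond is used. The argument
works for every uncountable $\lambda=\lambda^{<\lambda}$, whatever the value
of $2^\lambda$.
\end{abstract}

\maketitle

\section{Introduction}
Shelah \cite{Sh:830} proposed {\em very reasonable ultrafilters\/} as a
counterpart of P--points on a regular uncountable cardinal $\lambda$. Such
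an ultrafilter is described by a {\em generating system}, a directed family
of $\lambda$--sequences of ultrafilters on bounded intervals. An ultrafilter
on $\omega$ may have a base of size less than the continuum, and one wants
to know whether generating systems may be small too. The main result of
Ros{\l}anowski and Shelah \cite{RoSh:890} says that they may:
\begin{quotation}
\noindent {\em If $\lambda$ is strongly inaccessible, then in some forcing
extension $\lambda$ is still strongly inaccessible, $2^\lambda=\lambda^{++}$,
and a strongly reasonable family of size $\lambda^+$ generates a very
reasonable ultrafilter on $\lambda$.}
\end{quotation}
Their proof, the only one we know of, is modelled on the preservation of
P--points by Sacks forcing. A {\em super reasonable\/} family is constructed
from a diamond, and $2^\lambda$ is then raised by a $\lambda$--support
iteration of a tree forcing from \cite{RoSh:777}. To see that the family
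survives, one needs the iteration theorem of \cite{RoSh:860} and two
preservation theorems, proved by playing several games at once on trees of
conditions.

We take the two tasks in the opposite order: first $2^\lambda$ is made
large, and then the family is added in $\lambda^+$ steps. On $\omega$ this is
Kunen's way to a small ultrafilter base \cite[Ch.~VIII, Ex.~A10]{Ku}. Its
direct generalization iterates Mathias forcing for $\lambda$--complete
ultrafilters and starts from a supercompact cardinal; see Garti and Shelah
\cite{GaSh} and Brooke-Taylor \cite{BT}, who build on D\v{z}amonja and Shelah
\cite{DzSh}. Completeness becomes irrelevant, however, when an ultrafilter is
diagonalized by a sequence of {\em ultrafilters on bounded sets\/} instead of
a sequence of ordinals. Shelah \cite{Sh:1004} remarks, in a discussion of
related questions, that one can force a creature condition diagonalizing a
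uniform ultrafilter on $\lambda$. Our forcing is of this kind, and we claim
no priority for that idea.

In Section 2 we recall the definitions and show that such a diagonalizing
sequence does two jobs. It lets us extend a generator so that all old
subsets of $\lambda$ are decided (Lemma \ref{decide}). It also provides a
dominating function, and with it a single generator which defeats all old
strategies in the game defining strong reasonability (Lemma \ref{defeat}).
The way this generator is assembled from a play, and its use at stages of
cofinality $\lambda$, are taken from the diamond construction in
\cite{RoSh:890}. The new point is that strategies can be dominated rather
than guessed.

Section 3 presents the forcing, which does not refer to generating systems
at all. In Section 4 we prove the result quoted above (Theorem \ref{main}
and Corollary \ref{cor}). Only $\lambda=\lambda^{<\lambda}>\aleph_0$ is used,
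so inaccessibility is not needed; this answers a question asked at the end
of \cite{RoSh:890}. The preservation theorems of \cite{RoSh:890} are neither
used nor reproved here. Apart from textbook facts about forcing, everything
we need is proved below.
\medskip

\noindent {\bf Notation:}\quad For the basics of iterated forcing see Kunen
\cite{Ku} or Baumgartner \cite{Ba}. As in \cite{RoSh:890}, $p\leq q$ means
that $q$ is the stronger condition.
\begin{enumerate}
\item {\bf Throughout, $\lambda$ is uncountable and
$\lambda^{<\lambda}=\lambda$}; in particular it is regular. {\em Almost
all\/} means all but fewer than $\lambda$. A forcing notion is {\em
$({<}\lambda)$--complete\/} if its increasing sequences of length $<\lambda$
have upper bounds.
\item A {\em local ultrafilter\/} is an ultrafilter $d$ on a bounded set
$Z\subseteq\lambda$. For any $A\subseteq\lambda$ we write $A\in d$ instead of
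$A\cap Z\in d$, and we identify local ultrafilters which have the same
members in this sense. We say that $d$ is {\em above $\alpha$} if the
interval $(\alpha,\lambda)$ belongs to $d$.
\item If $e$ and all $d_i$ are local ultrafilters, then $\lim_e d_i$ is
defined by
\[A\in\lim\nolimits_e d_i\quad\Longleftrightarrow\quad\{i:A\in d_i\}\in e.\]
By the regularity of $\lambda$ it is a local ultrafilter, and it is
non-principal if all the $d_i$ are.
\end{enumerate}

\section{Two ways to extend a generating system}
We begin with the notions which appear in the theorem.

\begin{definition}
[Shelah {\cite[Def.~1.4, 2.5]{Sh:830}}]
\label{systems}
\begin{enumerate}
\item A member $p$ of $\bqz$ consists of a club $C^p\subseteq\lambda$ of
limit ordinals and, for each $\delta\in C^p$, a non-principal ultrafilter
$d^p_\delta$ on the interval
$Z^p_\delta=[\delta,\min(C^p\setminus(\delta+1)))$.
\item For $p\in\bqz$ and $G^*\subseteq\bqz$ put
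\[\fil(p)=\{A\subseteq\lambda: A\in d^p_\delta\mbox{ for almost all }
\delta\in C^p\}\]
and $\fil(G^*)=\bigcup_{p\in G^*}\fil(p)$. We write $p\leq^0 q$ when
$\fil(p)\subseteq\fil(q)$. The family $G^*$ is {\em
$({<}\lambda^+)$--directed\/} if each of its subsets of size $\leq\lambda$
has a $\leq^0$--upper bound in $G^*$.
\item A uniform ultrafilter $D$ on $\lambda$ is {\em weakly reasonable\/} if
each $h\in{}^\lambda\lambda$ admits a club $C$ with
$\bigcup_{\delta\in C}[\delta,\delta+h(\delta))\notin D$. It is {\em very
reasonable\/} if in addition $D=\fil(G^*)$ for a $({<}\lambda^+)$--directed
$G^*\subseteq\bqz$, called a {\em generating system\/} for $D$.
\end{enumerate}
\end{definition}

\begin{definition}
[Ros{\l}anowski and Shelah \cite{RoSh:890}]
\label{game}
Let $G^*\subseteq\bqz$ be $\leq^0$--directed. The game $\Game^\oplus(G^*)$
is played by INC (he) and COM (she) in $\lambda$ rounds. Round $\alpha$ goes
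as follows.
\begin{itemize}
\item INC names a non-empty set $I_\alpha$ of size $<\lambda$. COM names
$i_\alpha<\lambda$ and non-empty finite sets $u_{\alpha,i}$ (for
$i<i_\alpha$) whose union is $I_\alpha$.
\item Then, for each $i<i_\alpha$ in turn, COM names $r_{\alpha,i}\in G^*$,
INC names $\delta_{\alpha,i}<\lambda$, and COM names
$\beta_{\alpha,i}\in C^{r_{\alpha,i}}$ larger than $\alpha$ and
$\delta_{\alpha,i}$. Let $Z_{\alpha,i}$ and $d_{\alpha,i}$ be the interval
and the ultrafilter which $r_{\alpha,i}$ has at $\beta_{\alpha,i}$.
\end{itemize}
Call $r\in\bqz$ a {\em witness\/} for the play if
\begin{enumerate}
\item[$(\oplus)$] for all $\langle j_\alpha:\alpha<\lambda\rangle\in
\prod_{\alpha<\lambda}I_\alpha$, $\vare<\lambda$ and $A\subseteq\lambda$: if
$A\in d_{\alpha,i}$ whenever $j_\alpha\in u_{\alpha,i}$ and
$\beta_{\alpha,i}\geq\vare$, then $A\in\fil(r)$.
\end{enumerate}
COM wins if the play has a witness in $G^*$. The family $G^*$ is {\em
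strongly reasonable\/} if it is $({<}\lambda^+)$--directed and INC has no
winning strategy in $\Game^\oplus(G^*)$.
\end{definition}

Condition $(\oplus)$ is that of \cite{RoSh:890} with the relation $\leq^*$
used there written out. Only the size of $I_\alpha$ matters, so {\em we
assume that INC always plays a non-zero ordinal $I_\alpha<\lambda$}.

Following \cite{RoSh:889}, for $p\in\bqz$ let $\Sigma(p)$ be the set of local
ultrafilters $d$ such that every $A\in d$ belongs to some $d^p_\delta$. Note
that if $\{i:d_i\in\Sigma(p)\}\in e$, then $\lim_e d_i\in\Sigma(p)$. The next
two propositions are known; we include their short proofs.

\begin{proposition}
[Compare {\cite[Prop.~2.9]{Sh:830}}]
\label{basic}
\begin{enumerate}
\item For $p,q\in\bqz$, we have $p\leq^0 q$ if and only if
$d^q_\delta\in\Sigma(p)$ for almost all $\delta\in C^q$.
\item If $x_\alpha$ is a non-principal local ultrafilter above $\alpha$ (for
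$\alpha<\lambda$), then there is $r\in\bqz$ such that $d^r_\alpha=x_\alpha$
for all $\alpha\in C^r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Assume the condition on the right and let $A\in\fil(p)$. The set
$B=\bigcup\{Z^p_\beta:A\notin d^p_\beta\}$ is bounded. Now $A\cup B$ belongs
to every $d^p_\beta$, hence to every member of $\Sigma(p)$, hence to
$\fil(q)$. As $B$ is bounded, $A\in\fil(q)$.

If the condition fails, then for $\lambda$ many $\delta\in C^q$ some
$A_\delta\subseteq Z^q_\delta$ belongs to $d^q_\delta$ but to no $d^p_\beta$.
Keep $\lambda$ many of these sets, so far apart that no $Z^p_\beta$ meets two
of them. Their union $A$ belongs to no $d^p_\beta$, and therefore
$\lambda\setminus A\in\fil(p)\setminus\fil(q)$.

(2)\quad Let $C^r$ be the club of limit ordinals $\delta$ such that
$[0,\delta)\in x_\alpha$ for all $\alpha<\delta$. Then
$Z^r_\alpha\in x_\alpha$ for each $\alpha\in C^r$.
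\end{proof}

\begin{proposition}
[See \cite{RoSh:890}]
\label{very}
If $G^*$ is strongly reasonable and $D=\fil(G^*)$ is an ultrafilter, then
$D$ is very reasonable.
\end{proposition}

\begin{proof}
$D$ contains all co-bounded sets, so it is uniform. Given
$h\in{}^\lambda\lambda$, let INC play $I_\alpha=1$ and
$\delta_{\alpha,i}=\sup\{\gamma+h(\gamma):\gamma\leq\alpha\}$. COM wins some
play against this strategy, and by $(\oplus)$ the union $A$ of all the
intervals $Z_{\alpha,i}$ of that play is in $D$. Let $C$ be the club of those
$\delta$ for which all intervals from rounds $\alpha<\delta$ lie below
$\delta$. Intervals from rounds $\alpha\geq\delta$ lie above
$\delta+h(\delta)$, so $\bigcup_{\delta\in C}[\delta,\delta+h(\delta))$ is
disjoint from $A$.
\end{proof}

Here is the object that our forcing will add.

\begin{definition}
\label{conv}
Let $\bW$ be an inner model of ZFC. A sequence
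$\bar{e}=\langle e_\alpha:\alpha<\lambda\rangle$ {\em converges over $\bW$}
if
\begin{enumerate}
\item[(a)] each $e_\alpha$ is a local ultrafilter above $\alpha$,
\item[(b)] for each $A\subseteq\lambda$ from $\bW$, one of the sets $A$,
$\lambda\setminus A$ belongs to almost all $e_\alpha$, and
\item[(c)] each club of $\lambda$ from $\bW$ belongs to almost all
$e_\alpha$.
\end{enumerate}
\end{definition}

{\em For the rest of this section, $\bW\subseteq\bW'$ are inner models of
ZFC, $\bW$ is closed under sequences of length $<\lambda$ and satisfies
$\lambda^{<\lambda}=\lambda$, and $\bar{e}\in\bW'$ converges over $\bW$.}

Both models contain all bounded subsets of $\lambda$. Hence being a local
ultrafilter, being a member of $\bqz$, and the relation $d\in\Sigma(p)$ are
absolute for them. By \ref{basic}(1), so is $\leq^0$. The constructions below
are carried out inside $\bW'$, but the properties of their outcomes are
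verified in the whole universe.

\begin{observation}
\label{dom}
There is a function $f:{}^{<\lambda}\lambda\longrightarrow\lambda$ in $\bW'$
such that for each $g:{}^{<\lambda}\lambda\longrightarrow\lambda$ from $\bW$
we have $g(t)<f(t)$ for almost all $t$.
\end{observation}

\begin{proof}
Using a bijection from $\bW$, replace the domain by $\lambda$. Let
$f(\alpha)$ be the least ordinal with $[0,f(\alpha))\in e_\alpha$. Given $g$,
let $C\in\bW$ be the club of ordinals closed under $g$. For almost all
$\alpha$ we have $C\cap(\alpha,f(\alpha))\in e_\alpha$. This set is then
non-empty, so $g(\alpha)<f(\alpha)$.
\end{proof}

\begin{lemma}
\label{decide}
Given $p\in\bqz\cap\bW$, one can construct in $\bW'$ a $q\in\bqz$ such that
$p\leq^0 q$ and, for each $A\subseteq\lambda$ from $\bW$, either
$A\in\fil(q)$ or $\lambda\setminus A\in\fil(q)$.
\end{lemma}

\begin{proof}
Let $\langle d_i:i<\lambda\rangle$ list the ultrafilters of $p$ in their
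natural order and put $x_\alpha=\lim_{e_\alpha}d_i\in\Sigma(p)$. Since
$e_\alpha$ is above $\alpha$, and so is $d_i$ for $i>\alpha$, also $x_\alpha$
is above $\alpha$. Let $q$ be given by \ref{basic}(2); then $p\leq^0 q$ by
\ref{basic}(1). If $A\in\bW$, then $B=\{i:A\in d_i\}\in\bW$, and
$A\in x_\alpha$ exactly when $B\in e_\alpha$. Now apply \ref{conv}(b) to $B$.
\end{proof}

\begin{lemma}
\label{defeat}
Suppose that, in $\bW$, $H$ is a non-empty $\leq^0$--directed subset of
$\bqz$ of size $\leq\lambda$. One can construct in $\bW'$ an $r\in\bqz$ such
that
\begin{enumerate}
\item[(i)] $q\leq^0 r$ for all $q\in H$, and
\item[(ii)] for every strategy $\st\in\bW$ of INC in $\Game^\oplus(H)$, $r$
is a witness for some play in which INC follows $\st$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\bW$, fix enumerations $H=\{q_j:j<\lambda\}$ and
$[\lambda]^{<\omega}=\{u_i:i<\lambda\}$, and for $i<\lambda$ pick
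$r_i\in H$ such that $q_j\leq^0 r_i$ for all $j\in u_i$. Let $f$ be as in
\ref{dom}.

Working in $\bW'$, we write a {\em script\/} for COM. It is a sequence of
ordinals below $\lambda$, made of consecutive parts indexed by
$\alpha<\lambda$. Part $\alpha$ consists of an ordinal $i^*_\alpha$ followed
by ordinals $\beta^*_{\alpha,i}$ for $i<i^*_\alpha$. The terms are chosen one
at a time so that
\begin{enumerate}
\item[$(*)_1$] each term of part $\alpha$ is larger than $\alpha$ and larger
than $f(t)$, where $t$ is the sequence of all earlier terms of the script,
\item[$(*)_2$] every finite subset of $i^*_\alpha$ is $u_i$ for some
$i<i^*_\alpha$,
\item[$(*)_3$] $\beta^*_{\alpha,i}\in C^{r_i}$, and the ultrafilter
$d^*_{\alpha,i}$ which $r_i$ has at $\beta^*_{\alpha,i}$ belongs to
$\Sigma(q_j)$ for all $j\in u_i$.
\end{enumerate}
This is possible because a club of ordinals satisfies $(*)_2$ and, by
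\ref{basic}(1), almost all members of $C^{r_i}$ satisfy $(*)_3$.

By $(*)_2$ there is an ultrafilter $E_\alpha$ on $i^*_\alpha$ such that
\begin{enumerate}
\item[$(*)_4$] $\{i<i^*_\alpha:j\in u_i\}\in E_\alpha$ for every
$j<i^*_\alpha$.
\end{enumerate}
Put $x_\alpha=\lim_{E_\alpha}d^*_{\alpha,i}$. This is a non-principal local
ultrafilter above $\alpha$, so \ref{basic}(2) gives $r\in\bqz$ with
$d^r_\alpha=x_\alpha$ for $\alpha\in C^r$. If $j\leq\alpha$, then
$j<i^*_\alpha$, and so $x_\alpha\in\Sigma(q_j)$ by $(*)_3$ and $(*)_4$. Thus
(i) follows from \ref{basic}(1).

For (ii), let INC follow $\st\in\bW$, and let COM follow the script whenever
she can. Precisely, in round $\alpha$ she compares $I_\alpha$ with
$i^*_\alpha$.
\begin{itemize}
\item If $I_\alpha>i^*_\alpha$, she skips part $\alpha$ of the script. She
covers $I_\alpha$ by its singletons, in increasing order, and finishes the
round by always naming $q_0$ and the least legal ordinal.
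\item If $I_\alpha\leq i^*_\alpha$, she plays $i_\alpha=i^*_\alpha$ and
$u_{\alpha,i}=(u_i\cap I_\alpha)\cup\{0\}$, which is legal by $(*)_2$. At
step $i$ she names $r_i$ and compares the answer $\delta_{\alpha,i}$ with
$\beta^*_{\alpha,i}$. She names $\beta^*_{\alpha,i}$ if
$\delta_{\alpha,i}<\beta^*_{\alpha,i}$, and the least legal ordinal
otherwise.
\end{itemize}
The move of INC which is compared with a term of the script is determined by
the sequence $t$ of earlier terms, through a recursion whose parameters
$\st$, $q_0$ and $\langle u_i,r_i:i<\lambda\rangle$ lie in $\bW$. So this
move is $g(t)$ for a function
$g:{}^{<\lambda}\lambda\longrightarrow\lambda$ {\em from $\bW$}. (Put
$g(t)=0$ if the instructions, applied to $t$, produce an illegal move or call
for no comparison with the next term.) By the choice of $f$, we have
$g(t)<f(t)$ for all sufficiently long proper initial segments $t$ of the
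script. Hence, by $(*)_1$, there is $\alpha_0<\lambda$ such that for all
$\alpha\geq\alpha_0$
\begin{enumerate}
\item[$(*)_5$] $I_\alpha\leq i^*_\alpha=i_\alpha$, and
$u_i\cap I_\alpha\subseteq u_{\alpha,i}$ and $d_{\alpha,i}=d^*_{\alpha,i}$
for all $i<i_\alpha$.
\end{enumerate}

Now let $\langle j_\alpha:\alpha<\lambda\rangle$, $\vare$ and $A$ satisfy the
hypothesis of $(\oplus)$ for this play, and let
$\alpha\geq\max(\alpha_0,\vare)$. If $i<i^*_\alpha$ and $j_\alpha\in u_i$,
then $j_\alpha\in u_{\alpha,i}$ and $\beta_{\alpha,i}>\alpha\geq\vare$, so
$A\in d^*_{\alpha,i}$. Since $j_\alpha<i^*_\alpha$, it follows from $(*)_4$
that $A\in x_\alpha$. Therefore $A\in\fil(r)$.
\end{proof}

\section{A reasonably simple forcing}
There are only $\lambda$ pairs $(\gamma,F)$ in which $0<\gamma<\lambda$ and
$F$ is a family of fewer than $\lambda$ subsets of $\gamma$ with the finite
intersection property. For each of them choose an ultrafilter on $\gamma$
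extending $F$, and let $\cE$ be the set of the chosen ultrafilters. A
$({<}\lambda)$--complete forcing adds no such pairs and no bounded subsets
of $\lambda$, so we use the same set $\cE\in\bV$ in all extensions below.

\begin{definition}
\label{QD}
Let $D$ be an ultrafilter on $\lambda$ containing all clubs.\\
{\bf A condition in $\bbQ_D$} is a pair $(s,\cA)$, where
$\cA\in[D]^{<\lambda}$ and the {\em stem\/} $s\in{}^{<\lambda}\cE$ is such
that $s(\alpha)$ is above $\alpha$ for each $\alpha<\lh(s)$.\\
{\bf The order:} $(s,\cA)\leq(t,\cB)$ if $s\subseteq t$, $\cA\subseteq\cB$,
and $A\in t(\alpha)$ whenever $A\in\cA$ and $\lh(s)\leq\alpha<\lh(t)$.
\end{definition}

\begin{proposition}
\label{step}
$\bbQ_D$ is $({<}\lambda)$--complete, and it adds a sequence which converges
over the ground model.
\end{proposition}

\begin{proof}
An increasing sequence of fewer than $\lambda$ conditions is bounded by its
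coordinatewise union.

Let $(s,\cA)\in\bbQ_D$ and $\alpha=\lh(s)$. The family
$\cA\cup\{(\alpha,\lambda)\}$ is included in $D$, so we may pick a point in
each of its finite intersections. These points lie below some
$\gamma<\lambda$. Then the traces of the family on $\gamma$ have the finite
intersection property, so some $e\in\cE$ contains them all, and
$(s,\cA)\leq(s\conc\langle e\rangle,\cA)$. Together with completeness this
shows that the generic stems form a sequence
$\langle e_\alpha:\alpha<\lambda\rangle$. For $A\in D$, the extension
$(s,\cA\cup\{A\})$ of $(s,\cA)$ forces that $A\in e_\alpha$ for all
$\alpha\geq\lh(s)$. This gives (b) and (c) of \ref{conv}.
\end{proof}

Let $\langle\bbP_\xi,\dot{\bbQ}_\xi:\xi<\lambda^+\rangle$ be the iteration,
with supports of size $<\lambda$, in which $\dot{\bbQ}_\xi$ is
$\bbQ_{\dot{D}_\xi}$ for an arbitrary $\bbP_\xi$--name $\dot{D}_\xi$ for an
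ultrafilter on $\lambda$ containing all clubs. No relation between the
$\dot{D}_\xi$ is required. Let $\bbP=\bbP_{\lambda^+}=
\bigcup_{\xi<\lambda^+}\bbP_\xi$. The following argument is the usual one for
such iterations; compare \cite{Ba}.

\begin{proposition}
\label{iter}
$\bbP$ is $({<}\lambda)$--complete and satisfies the $\lambda^+$--cc. It
preserves cardinals, cofinalities and the value of $2^\lambda$.
\end{proposition}

\begin{proof}
Completeness passes from the iterands to the $({<}\lambda)$--support
iteration. In particular all stems lie in $\bV$. Call $p\in\bbP$ {\em
determined\/} if for each $\xi\in\Dom(p)$ the stem of $p(\xi)$ is given by
the canonical name of a sequence from $\bV$.

Determined conditions are dense. Indeed, given $p_0$, use completeness to
choose $p_0\leq p_1\leq\ldots$ so that for each $n<\omega$ and
$\xi\in\Dom(p_n)$ the condition $p_{n+1}\rest\xi$ decides the stem of
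$p_n(\xi)$, say as $s^n_\xi$. For $\xi\in\bigcup_n\Dom(p_n)$ let $p(\xi)$
have the stem $\bigcup_n s^n_\xi$, and let its second coordinate name the
union of the second coordinates of the $p_n(\xi)$. Then $p$ is a determined
condition, and by induction on $\xi$ we see that $p\rest\xi$ is above all
$p_n\rest\xi$.

Consider $\lambda^+$ determined conditions. As $\lambda^{<\lambda}=\lambda$,
we may assume that their domains form a $\Delta$--system and that their stems
agree on the root. Any two of them are then compatible, because
$(s,\cA\cup\cB)$ extends both $(s,\cA)$ and $(s,\cB)$. This proves the chain
condition, so cardinals and cofinalities are preserved.

Let $\theta=2^\lambda$. By induction on $\xi\leq\lambda^+$, $\bbP_\xi$ has a
dense set of size $\leq\theta$ and hence, by the chain condition, at most
$\theta^\lambda=\theta$ names for subsets of $\lambda$, up to forced
equality. For the inductive step, note that conditions in $\dot{\bbQ}_\zeta$
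(for $\zeta<\xi$) are coded by subsets of $\lambda$, so $\bbP_\xi$ has at
most $(\lambda^+\cdot\theta)^{<\lambda}=\theta$ inequivalent conditions. Thus
$\forces_\bbP 2^\lambda=\theta$.
\end{proof}

\section{Small generating systems}
It remains to apply the two lemmas of Section 2 along the iteration.

\begin{theorem}
\label{main}
Assume $\lambda=\lambda^{<\lambda}>\aleph_0$. The forcing notion $\bbP$ is
$({<}\lambda)$--complete, preserves cardinals and the value of $2^\lambda$,
and forces that there is a $\leq^0$--increasing sequence
$\langle p_\xi:\xi<\lambda^+\rangle$ in $\bqz$ such that
\begin{enumerate}
\item[(i)] $G^*=\{p_\xi:\xi<\lambda^+\}$ is a strongly reasonable family of
size $\lambda^+$, and
\item[(ii)] $\fil(G^*)$ is a very reasonable ultrafilter on $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertions are in \ref{iter}. Let $G\subseteq\bbP$ be generic and
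put $\bV_\xi=\bV[G\cap\bbP_\xi]$. By \ref{step} and \ref{iter}, in the
universe $\bV[G]$ each pair $(\bW,\bW')=(\bV_\xi,\bV_{\xi+1})$ satisfies the
assumptions made after Definition \ref{conv}. Using this pair, define
$p_\xi\in\bqz\cap\bV_{\xi+1}$ as follows:
\begin{itemize}
\item $p_0\in\bV$ is arbitrary;
\item if $\xi=\zeta+1$, then $p_\xi$ is constructed from $p_\zeta$ by Lemma
\ref{decide};
\item if $\xi$ is a limit, then $p_\xi$ is constructed from
$H_\xi=\{p_\zeta:\zeta<\xi\}$ by Lemma \ref{defeat}.
\end{itemize}
Step $\xi$ takes place inside $\bV_{\xi+1}$, so we may run the recursion in
$\bV$, choosing a $\bbP_{\xi+1}$--name for $p_\xi$. This guarantees that
$\langle p_\zeta:\zeta<\xi\rangle\in\bV_\xi$, as the lemmas require.

The sequence is $\leq^0$--increasing, so $G^*$ is
$({<}\lambda^+)$--directed and $\fil(G^*)$ is a proper filter. By the chain
condition every $A\subseteq\lambda$ lies in some $\bV_{\zeta+1}$, and then
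$A$ or $\lambda\setminus A$ belongs to $\fil(p_{\zeta+1})$. Hence $\fil(G^*)$
is an ultrafilter. No single $\fil(p)$ is an ultrafilter (consider the union
of every other interval of $p$), so directedness gives $|G^*|=\lambda^+$.

Let $\st\in\bV[G]$ be a strategy of INC in $\Game^\oplus(G^*)$. Code
positions by members of the set ${}^{<\lambda}(\lambda^+)\in\bV$, writing
$\zeta$ for $p_\zeta$ and numbering the finite subsets of $\lambda$ in $\bV$.
Then $\st$ is given by a function
$\sigma:{}^{<\lambda}(\lambda^+)\longrightarrow\lambda$, with value $0$ at
irrelevant sequences. Fix a name $\dot{\sigma}$ for it and, in $\bV$, choose
for each $t$ a maximal antichain deciding $\dot{\sigma}(t)$. By the chain
condition this antichain is included in $\bbP_{\rho(t)}$ for some
$\rho(t)<\lambda^+$. Since $|{}^{<\lambda}\zeta|\leq\lambda$ for
$\zeta<\lambda^+$, closing off in $\lambda$ steps yields
$\xi\in(\lambda,\lambda^+)$ such that $\cf(\xi)=\lambda$ and
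\[\rho(t)<\xi\quad\mbox{ for all }\quad
t\in\bigcup_{\zeta<\xi}{}^{<\lambda}\zeta={}^{<\lambda}\xi.\]
Then $\sigma\rest{}^{<\lambda}\xi\in\bV_\xi$, so the restriction of $\st$ to
$\Game^\oplus(H_\xi)$ belongs to $\bV_\xi$. By \ref{defeat}(ii),
$p_\xi\in G^*$ is a witness for a play in which INC follows $\st$. Thus $\st$
is not a winning strategy, and (i) is proved. Clause (ii) now follows from
\ref{very}.
\end{proof}

\begin{corollary}
[Ros{\l}anowski and Shelah \cite{RoSh:890}, for inaccessible $\lambda$]
\label{cor}
Let $\lambda$ be strongly inaccessible, or just
$\lambda=\lambda^{<\lambda}>\aleph_0$. Then some $({<}\lambda)$--complete
forcing notion forces that $2^\lambda=\lambda^{++}$ and that there is a
strongly reasonable family $G^*\subseteq\bqz$ of size $\lambda^+$ for which
$\fil(G^*)$ is a very reasonable ultrafilter on $\lambda$. If $\lambda$ is
strongly inaccessible, it remains so.
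\end{corollary}

\begin{proof}
Collapse $2^\lambda$ to $\lambda^+$ with conditions of size $\leq\lambda$,
and add $\lambda^{++}$ Cohen subsets of $\lambda$ with conditions of size
$<\lambda$. Now $2^\lambda=\lambda^{++}$ and $\lambda^{<\lambda}=\lambda$;
apply Theorem \ref{main}. All three steps are $({<}\lambda)$--complete, so
$\lambda$ stays regular and gets no new bounded subsets.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Under CH the corollary applies to $\lambda=\aleph_1$. It does not
provide a small {\em base\/} for the ultrafilter, since a single filter
$\fil(p)$ may need $2^\lambda$ generating sets.
\item The question about inaccessibility in \cite{RoSh:890} also concerns the
opposite result proved there: consistently $2^\lambda=\lambda^{++}$ and no
system of size $\lambda^+$ generates an ultrafilter. This holds after the
first two steps in the proof of \ref{cor}, so it does not need
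inaccessibility either. Indeed, members of $\bqz$ are coded by subsets of
$\lambda$, so any $\lambda^+$ of them lie in the extension by $\lambda^+$ of
the Cohen sets. For each such $p$, any other Cohen set includes unboundedly
many of the intervals $Z^p_\delta$ and misses unboundedly many. Hence neither
that set nor its complement is in $\fil(p)$.
\end{enumerate}
\end{remark}

Lemma \ref{defeat} depends on the fact that the moves of INC are ordinals
which COM only has to exceed. In the game defining super reasonable families
in \cite{RoSh:890}, INC also plays members of $G^*$, and our argument does
not apply.

\begin{problem}
\begin{enumerate}
\item Can the family in Corollary \ref{cor} be made super reasonable?
\item Can a very reasonable ultrafilter on a regular $\lambda$ with
$\lambda^{<\lambda}>\lambda$ have a generating system of size less than
$2^\lambda$?
\end{enumerate}
\end{problem}

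\end{document}
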